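\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\cell}[2]{[#1\,|\,#2]}
\newcommand{\grid}[2]{(#1\,|\,#2)}

\title[Duals and adjoints from one cap]{Duals and adjoints in higher Morita categories\\ from one cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

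\begin{abstract}
Gwilliam and Scheimbauer showed that the factorization higher Morita category $\Alg_n(\cS)$ is fully $n$-dualizable. We give a shorter proof in the same generality. A morphism is placed on one leg of a cap-shaped wall and extended over two zigzags containing that cap. Each zigzag is a single arc, so its composite is invertible, and this forces the cap to be a counit. The same picture yields duals, left adjoints and right adjoints in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Morita 2-category of algebras and bimodules, duals come for free and adjoints do not. The opposite of an algebra is always dual to it, whereas a bimodule has an adjoint only under a finiteness condition. Lurie \cite[\S4.1]{LurieTFT} predicted that the Morita category of $E_n$ algebras behaves in the same way: finiteness conditions first appear for $n$-morphisms, and all lower morphisms have adjoints. By the Cobordism Hypothesis, this is the reason that every $E_n$ algebra defines a framed $n$-dimensional field theory.

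Gwilliam and Scheimbauer \cite{GS} proved the prediction for the model built from factorization algebras. In this paper we prove their theorem again, by an argument that needs much less geometry.

\subsection{The main result}

Let $\cS$ be a symmetric monoidal $(\infty,N)$-category satisfying the cocompleteness hypothesis under which the factorization higher Morita category $\Alg_n(\cS)$ is defined \cite{Sch,JFS,GS}. The following is Theorem~\ref{thm:main}.

\begin{theorem*}
Every object of $\Alg_n(\cS)$ has a dual, and for $1\le k<n$ every $k$-morphism has a left and a right adjoint.
\end{theorem*}

\subsection{The idea of the proof}

To see that an element of a monoid is invertible, it is enough to know that some left multiple and some right multiple of it are invertible. Counits behave similarly. A 2-morphism is a counit as soon as it fits into an invertible zigzag on its left and an invertible zigzag on its right. No relation between the two zigzags is needed, and neither has to be an identity.

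For $n=2$, a 1-morphism is a factorization algebra on a rectangle divided by a vertical wall. We regard this wall as one leg of a cap, and the cap as part of each of two zigzags (Figure~\ref{fig}). The leg, the cap and the zigzags are all rectangles crossed by a single arc, so they are all stratified disks of one type. This has two consequences. The factorization algebra extends from the leg to the cap, and from the cap to each zigzag. Moreover, the composite read off from either zigzag is invertible. Hence the cap is a counit.

For higher morphisms we multiply the picture by coordinates in which nothing happens. For objects we keep only the curve.

\subsection{Connections with earlier work}

Representing units and counits by cups and caps in a wall is the idea of \cite{GS}, where it is adapted from string diagrams, and we keep it. The proof there pushes a morphism forward along chosen diffeomorphisms that bend the wall. It follows the resulting framings, assembles a candidate adjoint from an opposite bimodule and two twisted identity bimodules, finds this same candidate in both the unit and the counit, and straightens each zigzag to an identity. Duals come from a separate construction with fold maps. Our argument has none of these steps. We never specify a bending map, a framing or a candidate adjoint, and the triangle identities are obtained formally.

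We take as given the construction of $\Alg_n(\cS)$, as the statement of the theorem does. Beyond that we use two general properties of constructible factorization algebras, from \cite{AFT,KSW}: they are isotopy invariant, and constructibility can be tested on boxes. No lemma of \cite{GS} is used. The monoid trick for adjunctions is in \cite[\S2.3]{LurieTFT}, and Lemma~\ref{lem:two} is a mild variant of it. Lemma~\ref{lem:fibre} can also be deduced from the uniqueness of coherent adjunctions \cite{RV}. We prove both lemmas directly.

For $n=2$ and linear categories, duals and adjoints were constructed algebraically by Brochier, Jordan and Snyder \cite{BJS}. Recently Bustillo Vazquez \cite{BV} and Scheimbauer, Steffens and Stewart \cite{SSS} characterized the $(n+1)$-dualizable objects of unpointed Morita categories. They need explicit descriptions of the iterated units and counits, which the former obtains from stratified handlebodies and the latter from the pushforwards of \cite{GS}. We do not give such descriptions. Nor do we treat Haugseng's combinatorial model \cite{Hau}, whose comparison with the unpointed factorization model is announced in \cite{SSS}.

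\subsection{Guide to the reader}

Section~\ref{sec:cat} recalls the definitions and proves the two formal lemmas. Section~\ref{sec:model} states what we use about factorization algebras and about $\Alg_n(\cS)$. Section~\ref{sec:two} gives the argument for 1-morphisms in dimension two, and Section~\ref{sec:general} carries it over to all remaining cases.

\section{Recollection: duals and adjoints}\label{sec:cat}

We write composites of 1-morphisms from left to right, so that $fg$ means $f$ followed by $g$. The symbol $\circ$ is reserved for vertical composition of 2-morphisms, in the usual order. Associators and unitors are suppressed.

A 1-morphism $g\colon y\to x$ in a bicategory is \emph{left adjoint} to $f\colon x\to y$ if there are a unit $\eta\colon 1_y\Rightarrow gf$ and a counit $\epsilon\colon fg\Rightarrow 1_x$ with
\begin{equation}\label{eq:triangle}
(g\epsilon)\circ(\eta g)=1_g,\qquad (\epsilon f)\circ(f\eta)=1_f .
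\end{equation}
Duals in a monoidal category are adjoints in the associated bicategory with one object. In a higher category, duals are taken in the homotopy category. Adjoints of a $k$-morphism are taken in the homotopy bicategory obtained by fixing its sources and targets of dimension at most $k-2$.

\begin{defn}
A symmetric monoidal higher category is \emph{fully $n$-dualizable} if its objects have duals and its $k$-morphisms have left and right adjoints for $1\le k<n$.
\end{defn}

\begin{lemma}\label{lem:two}
Let $e,f,g,h$ be composable 1-morphisms in a bicategory, and let
\[
\eta\colon u\Rightarrow ef,\qquad \epsilon\colon fg\Rightarrow v,\qquad \eta'\colon u'\Rightarrow gh
\]
be 2-morphisms, where $u,v,u'$ are invertible 1-morphisms. Suppose that
\[
Z\colon ug\xRightarrow{\eta g}efg\xRightarrow{e\epsilon}ev
\qquad\text{and}\qquad
Z'\colon fu'\xRightarrow{f\eta'}fgh\xRightarrow{\epsilon h}vh
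\]
are invertible. Then $f$ has a left adjoint and $g$ has a right adjoint.
\end{lemma}

\begin{proof}
Replacing $e,g,h$ by $u^{-1}e$, $gv^{-1}$, $vh{u'}^{-1}$ changes neither the hypothesis nor the conclusion. So we may assume that $u,v,u'$ are identities. Now use $Z$ to identify $e$ with $g$, and $Z'$ to identify $h$ with $f$. Then $\eta$ and $\eta'$ are both 2-morphisms $1\Rightarrow gf$. The first equation of \eqref{eq:triangle} holds for $\eta$ and the second for $\eta'$. By the interchange law,
\[
\eta=(g\epsilon f)\circ(gf\eta')\circ\eta=(g\epsilon f)\circ(\eta gf)\circ\eta'=\eta'.
\]
Thus $\eta$ satisfies both equations.
\end{proof}

The next lemma allows us to ignore the lower sources and targets of a $k$-morphism. For an $n$-fold Segal space $X$ and $1\le k<n$, define a 2-fold Segal space by
\begin{equation}\label{eq:B}
\cB_{p,q}=X_{1,\dots,1,p,q,0,\dots,0},
\end{equation}
where $k-1$ ones precede $p$. Its 1-morphisms are the $k$-morphisms of $X$.

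\begin{lemma}\label{lem:fibre}
If every 1-morphism of $\cB$ has both adjoints, then so does every $k$-morphism of $X$.
\end{lemma}

\begin{proof}
We fix the sources and targets of dimensions $0,\dots,k-2$ in turn. Each step replaces a 2-fold Segal space $\cE$ by a fibre $\cE_t$ of a map $\phi\colon\cE\to T$ to a constant one. So it suffices to show that if $f\colon x\to y$ in $\cE_t$ has a left adjoint $g$ in $\cE$, then it has one in $\cE_t$. Right adjoints follow by reversing 1-morphisms.

Let $\epsilon\colon fg\Rightarrow1_x$ be the counit. Since $\phi(f)$ is the constant loop at $t$, the homotopy $\phi(\epsilon)$ trivializes the loop $\phi(g)$. This lifts both $g$ and $\epsilon$ to $\cE_t$. Now $\epsilon$ is a counit exactly when the map
\[
\Map(a,bf)\longrightarrow\Map(ag,b),\qquad\theta\mapsto(b\epsilon)\circ(\theta g),
\]
is an equivalence for all $a\colon z\to y$ and $b\colon z\to x$. It is an equivalence in $\cE$ by assumption, and in $T$ because all morphisms there are invertible. The map for $\cE_t$ is the induced map on fibres, so it is an equivalence too.
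\end{proof}

\section{Recollection: the factorization higher Morita category}\label{sec:model}

We assume throughout that the diagram $\cS^\Box$ of \cite{JFS,GS} is $\otimes$-sifted-cocomplete, which is the hypothesis for the existence of $\Alg_n(\cS)$. In particular, the underlying $(\infty,1)$-category of $\cS$ has sifted colimits, and $\otimes$ preserves them in each variable. All our factorization algebras take values in this $(\infty,1)$-category.

\subsection{Constructible factorization algebras}

Our stratified spaces are smooth $n$-manifolds with a descending chain of closed submanifolds, locally diffeomorphic to a flag
\[
\RR^n\supset\{x_1=0\}\supset\dots\supset\{x_1=\dots=x_j=0\}.
\]
An open subset diffeomorphic to this model is a \emph{disk of index $j$}. A factorization algebra is \emph{constructible} if it sends inclusions of disks of equal index to equivalences.

An inclusion of open subsets is an \emph{isotopy equivalence} if it is isotopic to a diffeomorphism through open embeddings preserving each stratum. Any inclusion $\iota$ of disks of equal index is one. Indeed, in standard coordinates we may translate so that $\iota(0)=0$, and then $\iota(tx)/t$ joins $\iota$ to its derivative.

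For $\vec m=(m_1,\dots,m_n)$, put
\[
Y_{\vec m}=(0,m_1+1)\times\dots\times(0,m_n+1).
\]
We stratify it by the flag whose $j$th member consists of the points with $x_1,\dots,x_j$ integers. Given an open box $I_1\times\dots\times I_n\subset Y_{\vec m}$, let $j$ be maximal such that each of $I_1,\dots,I_j$ contains an integer. The box is \emph{basic} if each of them contains exactly one, and it is then a disk of index $j$.

We use the following two facts. The first is applied only to spaces diffeomorphic to open subsets of some $Y_{\vec m}$.

\begin{enumerate}
\item[(F1)] \emph{Let $O\subset O'$ be an isotopy equivalence. Every constructible factorization algebra on $O'$ sends this inclusion to an equivalence. Every constructible factorization algebra on $O$ is equivalent to the restriction of one on $O'$.}
\item[(F2)] \emph{A factorization algebra on $Y_{\vec m}$ is constructible if it sends inclusions of basic boxes of equal index to equivalences. The same holds when the last nonempty member of the flag is erased.}
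\end{enumerate}

Both come directly from foundational results, stated in \cite[\S\S1.1--1.2]{KSW}. For (F1), constructible factorization algebras on $O$ are equivalent to algebras over the $\infty$-operad of disks embedded in $O$, and their value on $O$ is factorization homology \cite{AFT}. The operad and the homology are functors on the $\infty$-category of stratified spaces and open embeddings, in which isotopy equivalences are invertible.

For (F2), the finite disjoint unions of basic boxes form a basis closed under intersections, disjoint unions and passage to components. A factorization algebra is determined by its restriction to such a basis. A multiplicative, constructible algebra on such a basis extends to a constructible factorization algebra.

\begin{remark}
The targets in \cite{KSW} are presentable, but this costs no generality. After enlarging the universe, our target embeds in a presentably symmetric monoidal one by a symmetric monoidal functor preserving sifted colimits \cite[\S4.8.1]{LurieHA}. The value of a constructible factorization algebra on any open set is a sifted colimit of tensor products of its values on disks \cite{AFT}. Hence the extensions and pushforwards below stay in the original target.
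\end{remark}

\subsection{The model}

The morphisms of $\Alg_n(\cS)$ of dimension at most $n$ form an $n$-fold Segal space $X$, constructed in \cite{Sch}. It is enough to find our duals and adjoints in $X$. We recall the relevant parts of its definition, rescaling the cube so that the marked hyperplanes sit at integers.

For a finite nonempty set $A$ of integers, put $\hull A=(\min A,\max A+1)$. Let
\[
\pi_A\colon\hull A\to(0,|A|)
\]
be the monotone map that translates the intervals $(a,a+1)$, $a\in A$, onto consecutive unit intervals and collapses each gap between them to a point. These are the collapse-and-rescale maps of \cite{Sch}.

\begin{enumerate}
\item[(M1)] Up to equivalence, the points of $X_{\vec m}$ are the constructible factorization algebras on $Y_{\vec m}$. The face given by a subset $A\subset\{0,\dots,m_i\}$ is obtained by restricting the $i$th coordinate to $\hull A$ and pushing forward along $\pi_A$.
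\item[(M2)] Identities are formed by adding a member to the flag and keeping the factorization algebra. So a morphism that stays constructible when the last member of its flag is erased is equivalent to an identity, and hence is invertible.
\item[(M3)] The tensor product is given by $(\cF\otimes\cG)(O)=\cF(O)\otimes\cG(O)$.
\end{enumerate}

\section{Adjoints in \texorpdfstring{$\Alg_2(\cS)$}{Alg2(S)}}\label{sec:two}

In this section $n=2$ and $k=1$, so that $\cB=X$.

\subsection{Reading morphisms off a curve}

Let $P\subset\RR^2$ be an open rectangle and $\Gamma\subset P$ a properly embedded smooth arc. Let $\cG$ be a factorization algebra on $P$, constructible for the stratification $P\supset\Gamma$. By the Schoenflies theorem, an open rectangle in $P$ meeting $\Gamma$ in a single arc is a disk of index 1.

\begin{defn}
A \emph{grid} $\grid AB$ is a pair of finite nonempty sets of integers whose \emph{rectangle} $\hull A\times\hull B$ lies in $P$. Its \emph{columns} are the sets $(a,a+1)\times\hull B$ for $a\in A$. Its \emph{rows} are the sets $\hull A\times(b,b+1)$ for $b\in B$. The grid is \emph{admissible} if $\Gamma$ misses every column and meets every row in finitely many vertical segments crossing that row. In this case we put
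\[
\cell AB=(\pi_A\times\pi_B)_*\bigl(\cG|_{\hull A\times\hull B}\bigr).
\]
This is a factorization algebra on $Y_{p,q}$, where $p=|A|-1$ and $q=|B|-1$.
\end{defn}

Subgrids of admissible grids are admissible. We write sets of integers as strings of digits.

\begin{lemma}\label{lem:grid}
Let $\grid AB$ be admissible.
\begin{enumerate}
\item[(a)] $\cell AB$ is a point of $\cB_{p,q}$, whose faces are the $\cell{A'}{B'}$ with $A'\subset A$ and $B'\subset B$.
\item[(b)] If $(p,q)=(1,0)$ and $\Gamma$ misses the rectangle, then $\cell AB$ is an invertible 1-morphism.
\item[(c)] If $(p,q)=(1,1)$ and $\Gamma$ meets the rectangle in a single arc crossing each row once, then $\cell AB$ is an invertible 2-morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I\times J\subset I'\times J'$ be basic boxes of equal index. Their preimages under $\pi_A\times\pi_B$ are open rectangles $R\subset R'$. If the index is 0, then $R'$ lies in a column, so $R$ and $R'$ are disks of index 0.

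Otherwise $I$ and $I'$ contain the same integers, and so do $J$ and $J'$. Then $R'$ is obtained from $R$ by sliding the vertical sides within columns and the horizontal sides within rows. The curve is absent from the columns and vertical in the rows, so $R\subset R'$ is an isotopy equivalence.

In both cases $\cG(R)\to\cG(R')$ is an equivalence by (F1). Hence $\cell AB$ is constructible by (F2). The claim about faces follows from (M1), since omitting intervals in two steps gives the same collapse map as omitting them at once.

(b) The preimage of every box is a disk of index 0. By (F2), $\cell AB$ is constructible for the empty flag, and (M2) applies.

(c) The preimage of a box $I\times J$ meets $\Gamma$ in a single arc if $1\in I$, and misses $\Gamma$ otherwise. Its index as a disk therefore does not depend on $J$. By (F2), $\cell AB$ is constructible for the line $\{x_1=1\}$ alone, and (M2) applies.
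\end{proof}

A point of $\cB_{p,q}$ is a $p\times q$ array of 2-morphisms. Omitting an inner column composes them horizontally, and omitting an inner row composes them vertically.

To name sources and targets we use a reference row. The grids to be pasted below all have $2\in B$. Since $\cB_{0,\bullet}$ is essentially constant, $\cell aB$ is then canonically the degenerate simplex on the object $\cell a2$. We make this identification throughout. It is compatible with omitting columns and with omitting rows other than row 2.

\subsection{The two zigzags}

Let $P_-=(0,4)\times(0,5)$. Let $\Gamma_-$ be a smooth arc in $P_-$ that descends the line $x=1$ from the top edge, turns inside $[1,2]\times(1,2)$, ascends the line $x=2$, turns inside $[2,3]\times(3,4)$, and descends the line $x=3$ to the bottom edge. Choose the second turn, the \emph{cap}, to be symmetric about $x=5/2$. Let $(P_+,\Gamma_+)$ be the mirror image of $(P_-,\Gamma_-)$ in that line. The two curves meet the rectangle
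\[
Q=(1,4)\times(2,5)
\]
in the same arc, namely the cap with its two legs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\foreach \b in {0,2,4}{
  \fill[gray!18] (0,\b) rectangle (4,\b+1);
  \node[gray] at (-0.3,\b+0.5) {\scriptsize\b};}
\foreach \a in {0,1,2,3} \node[gray] at (\a+0.5,-0.25) {\scriptsize\a};
\draw[gray] (0,0) rectangle (4,5);
\draw[blue,dashed] (1.07,2.03) rectangle (3.95,4.95);
\draw[very thick] (1,5) -- (1,1.9) arc (180:360:0.5) -- (2,3.1) arc (180:0:0.5) -- (3,0);
\node[left] at (1,2.5) {$e$};
\node[left] at (2,2.5) {$f$};
\node[right] at (3,2.5) {$g$};
\node at (2.5,3.8) {$\epsilon$};
\node at (1.5,1.18) {$\eta$};
\node[left] at (1,3.5) {$\alpha$};
\node[right] at (3,1.5) {$\beta$};
\node at (2.5,4.5) {$v$};
\node at (1.5,0.5) {$u$};
\node[blue] at (3.65,4.6) {$Q$};
\node at (2,-0.8) {$(P_-,\Gamma_-)$};
\end{scope}
\begin{scope}[xshift=5cm]
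\foreach \b in {0,2,4}{
  \fill[gray!18] (1,\b) rectangle (5,\b+1);
  \node[gray] at (5.3,\b+0.5) {\scriptsize\b};}
\foreach \a in {1,2,3,4} \node[gray] at (\a+0.5,-0.25) {\scriptsize\a};
\draw[gray] (1,0) rectangle (5,5);
\draw[blue,dashed] (1.05,2.03) rectangle (3.93,4.95);
\draw[very thick] (2,0) -- (2,3.1) arc (180:0:0.5) -- (3,1.9) arc (180:360:0.5) -- (4,5);
\node[left] at (2,2.5) {$f$};
\node[right] at (3,2.5) {$g$};
\node[right] at (4,2.5) {$h$};
\node at (2.5,3.8) {$\epsilon$};
\node at (3.5,1.18) {$\eta'$};
\node at (2.5,4.5) {$v$};
\node at (3.5,0.5) {$u'$};
\node[blue] at (1.35,4.6) {$Q$};
\node at (3,-0.8) {$(P_+,\Gamma_+)$};
\end{scope}
\end{tikzpicture}
\caption{Two zigzags with a common cap. The grey numbers label columns and rows. Rows are shaded, and 2-morphisms are read upwards.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:two}
Every 1-morphism of $\cB$ has a left and a right adjoint.
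\end{prop}

\begin{proof}
Represent the 1-morphism by a constructible factorization algebra $\cF$ on $Y_{1,0}$. Translate it to the box $(1,3)\times(2,3)$ around the left leg of the cap. This box, $Q$, $P_-$ and $P_+$ are all disks of index 1. By (F1) we can extend $\cF$ to $Q$, and then extend the result separately to $P_-$ and to $P_+$.

In $P_-$ the grids
\[
\grid{0123}{2},\qquad\grid{013}{24},\qquad\grid{023}{02},\qquad\grid{03}{024}
\]
are admissible, and we apply Lemma~\ref{lem:grid}(a) to each. The first gives composable 1-morphisms
\[
e=\cell{01}2,\qquad f=\cell{12}2\simeq\cF,\qquad g=\cell{23}2.
\]
It identifies $\cell{02}2$, $\cell{13}2$ and $\cell{03}2$ with $ef$, $fg$ and $efg$, compatibly with the associator. The second and third give
\begin{align*}
\alpha&=\cell{01}{24}\colon e\Rightarrow e', &\epsilon&=\cell{13}{24}\colon fg\Rightarrow v,\\
\eta&=\cell{02}{02}\colon u\Rightarrow ef, &\beta&=\cell{23}{02}\colon g'\Rightarrow g.
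\end{align*}
They also identify $\cell{03}{24}$ with the horizontal composite of $\alpha$ and $\epsilon$, and $\cell{03}{02}$ with that of $\eta$ and $\beta$. The fourth grid then identifies $\cell{03}{04}$ with the vertical composite
\[
ug'\xRightarrow{u\beta}ug\xRightarrow{\eta g}efg\xRightarrow{e\epsilon}ev\xRightarrow{\alpha v}e'v .
\]
By Lemma~\ref{lem:grid}(b), the 1-morphisms $u=\cell{02}0$ and $v=\cell{13}4$ are invertible. By Lemma~\ref{lem:grid}(c), so are the 2-morphisms $\alpha$, $\beta$ and $\cell{03}{04}$. Hence $(e\epsilon)\circ(\eta g)$ is invertible.

The data $f,g,v,\epsilon$ depend only on the factorization algebra on $Q$, so they are the same in $P_+$. The mirror image of the preceding paragraph gives a 1-morphism $h=\cell{34}2$, an invertible 1-morphism $u'=\cell{24}0$, and
\[
\eta'=\cell{24}{02}\colon u'\Rightarrow gh
\]
such that $(\epsilon h)\circ(f\eta')$ is invertible.

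By Lemma~\ref{lem:two}, $f$ has a left adjoint and $g$ has a right adjoint. Thus $\cF$ has a left adjoint. If we begin by translating $\cF$ to the box $(2,4)\times(2,3)$ around the right leg instead, then $\cF\simeq g$, and so $\cF$ has a right adjoint.
\end{proof}

\section{The general result}\label{sec:general}

The proof of Proposition~\ref{prop:two} used only Lemma~\ref{lem:grid} and the possibility of extending from a leg to $Q$ and from $Q$ to $P_\pm$. We now check these two inputs in the remaining cases.

\begin{theorem}\label{thm:main}
Let $\cS$ be a symmetric monoidal $(\infty,N)$-category such that $\cS^\Box$ is $\otimes$-sifted-cocomplete. Then $\Alg_n(\cS)$ is fully $n$-dualizable:
\begin{enumerate}
\item every object has a dual, and
\item for $1\le k<n$, every $k$-morphism has a left and a right adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). By Lemma~\ref{lem:fibre}, it suffices to prove Proposition~\ref{prop:two} for the 2-fold Segal space $\cB$ of \eqref{eq:B}. Let $U=(0,2)^{k-1}$, with its flag ending at the point $o=(1,\dots,1)$, and let $V=(0,1)^{n-k-1}$. Replace each planar pair $(P,\Gamma)$ by $U\times P\times V$. Stratify this by the flag of $U$, multiplied by $P\times V$, followed by
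\[
\{o\}\times\Gamma\times V .
\]
Multiply all collapse maps by the identities of $U$ and $V$. A planar disk of index 1 now becomes a disk of index $k$, so the extensions exist by (F1).

For Lemma~\ref{lem:grid}(a), consider an inclusion of basic boxes of equal index $j$. If $j<k$, both preimages miss $\{o\}\times\Gamma\times V$ and are disks of index $j$. If $j\ge k$, the inclusion of preimages is a product of three inclusions: one of boxes in $U$ containing $o$, one of rectangles $R\subset R'$ as in the planar proof, and one of boxes in $V$. Each is an isotopy equivalence, and hence so is their product. We conclude by (F1) and (F2) as before.

In the situations (b) and (c), erase the last member of the flag. By the planar proof, the preimage of each basic box is then a disk of the same index as that box. So (F2) and (M2) apply as before. This proves~(2).

For (1), let $\cB$ be the bar construction
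\[
\cB_{p,q}=(X_{q,0,\dots,0})^p,
\]
whose inner faces in the variable $p$ are tensor products. It has one object, its 1-morphisms are the objects of $X$, and their adjoints are duals. Put $V=(0,1)^{n-1}$, and replace each planar pair $(P,\Gamma)$ by the unstratified manifold $\Gamma\times V$. The product of an open arc with $V$ is a disk of index 0. So an object placed on a leg extends over the cap and over each zigzag by (F1).

The columns of an admissible grid divide the part of $\Gamma$ in its rectangle into open pieces $\Gamma_1,\dots,\Gamma_p$, one between each pair of consecutive columns. Define $\cell AB$ to be the $p$-tuple of pushforwards along the maps
\[
\Gamma_i\times V\longrightarrow(0,q+1)\times V,\qquad(x,y,w)\mapsto(\pi_B(y),w).
\]
For an inclusion of basic boxes of equal index, the preimages differ only by lengthening vertical segments and enlarging a box in $V$. This is an isotopy equivalence, so the pushforwards are constructible by (F1) and (F2).

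Omitting a row is the face map of (M1). Omitting an outer column drops a piece. Omitting an inner column replaces two pieces by their disjoint union, and factorization algebras send disjoint unions coherently to tensor products. With (M3), this gives Lemma~\ref{lem:grid}(a). In situation (b) the piece $\Gamma_1$ is empty, so $\cell AB$ is the monoidal unit. In situation (c) the preimage of every box is a disk, so $\cell AB$ is invertible by (F2) and (M2). The proof of Proposition~\ref{prop:two} now gives~(1).
\end{proof}

\begin{remark}
The plane of Figure~\ref{fig} occupies the coordinates $x_k$ and $x_{k+1}$, which is where the hypothesis $k<n$ enters. Since adjoints are unique, the ones obtained here are equivalent to those described in~\cite{GS}.
\end{remark}

\begin{thebibliography}{KSW}

\bibitem[AFT]{AFT}
D.~Ayala, J.~Francis and H.~L.~Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. (N.S.) \textbf{23} (2017), 293--362.

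\bibitem[BJS]{BJS}
A.~Brochier, D.~Jordan and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. \textbf{157} (2021), 435--483.

\bibitem[BV]{BV}
P.~Bustillo Vazquez, \emph{Fully-dualizable and invertible $\mathcal E_n$-algebras}, arXiv:2603.05688.

\bibitem[GS]{GS}
O.~Gwilliam and C.~Scheimbauer, \emph{Duals and adjoints in higher Morita categories}, arXiv:1804.10924.

\bibitem[Hau]{Hau}
R.~Haugseng, \emph{The higher Morita category of $\mathbb E_n$-algebras}, Geom. Topol. \textbf{21} (2017), 1631--1730.

\bibitem[JFS]{JFS}
T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017), 147--223.

\bibitem[KSW]{KSW}
E.~Karlsson, C.~I.~Scheimbauer and T.~Walde, \emph{Assembly of constructible factorization algebras}, arXiv:2403.19472.

\bibitem[Lur09]{LurieTFT}
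J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, International Press, 2009, 129--280.

\bibitem[Lur17]{LurieHA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[RV]{RV}
E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. \textbf{286} (2016), 802--888.

\bibitem[Sch]{Sch}
C.~I.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, Ph.D. thesis, ETH Z\"urich, 2014.

\bibitem[SSS]{SSS}
C.~I.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

\end{thebibliography}

\end{document}
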